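\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,mathtools}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\snr}{\mathrm{snr}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Tu}{T_{\rm u}}
\newcommand{\Tc}{T_{\rm c}}
\newcommand{\Fu}{F_{\rm u}}
\newcommand{\Rp}{R_{\rm pot}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sL}{\mathsf{L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Exponentially Fast Threshold Saturation for\\ Spatially Coupled Sparse Superposition Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spatially coupled sparse superposition codes achieve the capacity of the AWGN channel under approximate message passing. Their state evolution is known to reach its error floor once the coupling window $w$ is of order $1/\Delta\Fu$, where $\Delta\Fu$ is the free energy gap of the underlying ensemble. We prove that a window of order $\sqrt{\ln B}\,\ln(1/\Delta\Fu)$ is enough, where $B$ is the section size. The coupled threshold therefore falls short of the potential threshold by at most an exponentially small amount in $w$. Also, state evolution succeeds at a gap $\epsilon$ to capacity with $B$ polynomial in $1/\epsilon$ and $w=O(\ln^{3/2}(1/\epsilon))$. The proof covers all analytic coupled scalar recursions and confirms a scaling suggested by Yedla, Jian, Nguyen and Pfister. The logarithm is optimal in this class, and the exponent $1/2$ of $\ln B$ is optimal for sparse superposition codes.
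\end{abstract}

\section{Introduction}
Sparse superposition (SS) codes, due to Barron and Joseph, achieve the capacity of the additive white Gaussian noise (AWGN) channel with efficient decoders when a power allocation is used \cite{JB,RGV}. Spatial coupling together with approximate message passing (AMP) was proposed as an alternative in \cite{BSK,BK}. Barbier, Dia and Macris \cite{BDM} proved that the state evolution (SE) of the coupled ensemble reaches the error floor if the coupling window satisfies $w>K/\Delta\Fu$, and they later treated general memoryless channels \cite{BDM2}. Hsieh, Rush and Venkataramanan analyzed SE directly for large section size $B$ and proved that it tracks AMP, so that the codes achieve capacity \cite{HRV,RHV}; see also \cite{LXH}. Their sufficient window is of the order of the inverse gap to capacity.

These results leave open how wide the window really has to be. The question matters because termination costs a fraction of the rate proportional to $w/\Gamma$, where $\Gamma$ is the number of coupled blocks. At a gap $\epsilon$ to capacity, a window of order $1/\epsilon$ forces $\Gamma$ to be of order $1/\epsilon^2$.

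We show here that the inverse gap can be replaced by its logarithm. The main statement is Theorem~\ref{th:main}. Corollary~\ref{cor:threshold} turns it into an exponential rate of threshold saturation. Corollary~\ref{cor:capacity} shows that $w=O(\ln^{3/2}(1/\epsilon))$ and $\Gamma=O(\epsilon^{-1}\ln^{3/2}(1/\epsilon))$ suffice at a gap $\epsilon$ to capacity. As in \cite{BDM}, all statements concern SE.

The same question arises for low-density parity-check (LDPC) codes, for which threshold saturation was discovered \cite{KRU}. Hassani, Macris and Urbanke \cite{HMU} found an exponentially small gap in a coupled Curie--Weiss chain, by a calculation that they describe as not entirely rigorous. Yedla, Jian, Nguyen and Pfister proved that a window $O(1/\Delta)$ suffices for a scalar recursion with potential gap $\Delta$. Citing \cite{HMU}, they suggested that $O(\ln(1/\Delta))$ could suffice for analytic recursions \cite[Sec.~II-A]{YJNP}. Theorem~\ref{th:general} proves this. We are not aware of an earlier proof, even for LDPC codes on the erasure channel.

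We work within the potential method of \cite{YJNP,BDM}. On a spatial continuum, a stationary front can only join two states of equal potential. Versions of this fact are used in \cite{DJM,KRUwave,Kasai}, and \cite{KRUwave} compares the lattice with the continuum to first order in $1/w$. We write the potential difference across a lattice front as the error of a quadrature rule of \emph{arbitrary} order. We then bound all finite differences of the front, by a discrete form of Cauchy's method of majorants, and take the order proportional to $w$. The principle that analyticity makes discretization effects exponentially small is familiar from dynamical systems \cite{FS}. The dependence on $B$ comes from a dimension-free bound on the derivatives of the minimum mean square error (MMSE).

Sec.~\ref{sec:ens} recalls the ensembles. Sec.~\ref{sec:se} introduces SE and the potential, and proves the estimates that are specific to SS codes. Sec.~\ref{sec:prop} constructs stationary fronts and shows that they are smooth. Sec.~\ref{sec:proof} proves the main results, and Sec.~\ref{sec:sharp} discusses their sharpness.

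\section{Code ensembles}\label{sec:ens}
The ensembles are those of \cite{BDM}. We write $\{i:j\}$ for $\{i,\dots,j\}$.

\subsection{The underlying ensemble}
A message $\mathbf s$ consists of $L$ sections, each of which is a standard basis vector of $\mathbb R^B$, $B\ge2$. Its codeword is $\mathbf{Fs}$, where $\mathbf F\in\mathbb R^{M\times LB}$ has i.i.d.\ $\mathcal N(0,1/L)$ entries. The rate is $R=L\log_2(B)/M$. The channel adds Gaussian noise of variance $\sigma^2=1/\snr$ and has capacity $C=\frac12\log_2(1+\snr)$.

\subsection{The spatially coupled ensemble}
Fix integers $w\ge1$ and $\Gamma>8w$. A design function $g_w$ is positive and $g_*$-Lipschitz on $[-1,1]$ and vanishes elsewhere. It is normalized so that the weights $a_k\defeq g_w(k/w)/(2w+1)$, $k\in\mathbb Z$, sum to one. The matrix $\mathbf F$ is cut into $\Gamma\times\Gamma$ equal blocks. The entries of block $(r,c)$ have variance $J_{r,c}/L$, where
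$J_{r,c}\defeq\Gamma a_{r-c}/\sum_{c'=1}^\Gamma a_{r-c'}$.
In particular $J_{r,c}=\Gamma a_{r-c}$ for $w<r\le\Gamma-w$. The decoder is given $4w$ message blocks at each end of the chain, which leaves the effective rate $R_{\rm eff}=R(1-8w/\Gamma)$.

Our bounds depend on the weights only through their total variation, which satisfies
\begin{equation}\label{eq:eta}
\eta\defeq\sum_{k\in\mathbb Z}|a_{k+1}-a_k|\le\frac{1+2g_*}{w}.
\end{equation}
Indeed $g_w(k/w)\le1$ for some $|k|\le w$, so $g_w(-1)+g_w(1)\le2+2g_*$, and the variation of $g_w$ inside $[-1,1]$ is at most $2g_*$.

\section{State evolution and potential formulation}\label{sec:se}
\subsection{State evolution}
Let $X$ be uniform on the standard basis $e_1,\dots,e_B$, and let $Y=\sqrt\gamma X+Z$ with $Z\sim\mathcal N(0,I_B)$. The posterior probabilities are $\pi_j(Y)\propto e^{\sqrt\gamma Y_j}$, and the MMSE is
\[
m(\gamma)\defeq\EE\|X-\EE[X|Y]\|_2^2=1-\EE[\pi_1(Y)\,|\,X=e_1]\in(0,1).
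\]
We use two known identities. The first is $H(X|Y)=\ln B-\frac12\int_0^\gamma m=\frac12\int_\gamma^\infty m$, in nats \cite{GSV}. The second is $-m'=\EE\,{\rm tr}({\rm Cov}(X|Y)^2)$ \cite{PP}. Since $0<{\rm tr}\,{\rm Cov}(X|Y)\le1$, it gives $0<-m'\le m$.

The SE operator of the underlying system acts on $E\in[0,1]$ by
\[
\Tu(E)\defeq m(\gamma(E)),\qquad \gamma(E)\defeq\frac{\log_2B}{R(\sigma^2+E)}.
\]
It is strictly increasing in $E$ and in $R$, and
\begin{equation}\label{eq:Tprime}
\Tu'(E)\le\snr\;\gamma(E)\,m(\gamma(E)).
\end{equation}
The \emph{MSE floor} $E_0\defeq\Tu^{(\infty)}(0)>0$ is its smallest fixed point. The basin of attraction of $E_0$ is $\mathcal V_0\defeq\{E:\Tu^{(\infty)}(E)=E_0\}$.

The coupled SE operator acts on profiles $\bE\in[0,1]^\Gamma$. For $r\in\{3w+1:\Gamma-3w\}$,
\begin{equation}\label{eq:Tc}
[\Tc(\bE)]_r\defeq\sum_c a_{r-c}\;m\Big(\sum_{r'}a_{r'-c}\,\gamma(E_{r'})\Big),
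\end{equation}
and the other components are pinned to $0$. This is the recursion of \cite{BDM}, because only rows with $J_{r',c}=\Gamma a_{r'-c}$ enter. We write $\bE\prec\bE_0$ if $E_r\le E_0$ for all $r$, with strict inequality for some $r$.

\begin{definition}[Threshold at window $w$]
$R_{\rm c}(w)$ is the supremum of the rates $R$ such that $\Tc^{(\infty)}(\mathbf 1)\prec\bE_0$ for all $\Gamma>8w$ and all rates below $R$.
\end{definition}

\subsection{Two estimates on the MMSE}
Analyticity of the MMSE for scalar inputs is studied in \cite{GWSV}. We need a quantitative version that does not deteriorate with the dimension.

\begin{lemma}\label{lem:analytic}
The function $m$ is analytic on $(0,\infty)$. For all $B\ge2$, $\gamma_0>0$ and $k\ge1$,
\[
|m^{(k)}(\gamma_0)|\le k!\,\big(6(1+\sqrt{\gamma_0})/\gamma_0\big)^k .
\]
\end{lemma}
\begin{IEEEproof}
By Cauchy's estimates, it is enough to continue $m$ to ${\rm Re}\,\gamma>0$ and to prove $|1-m(\gamma)|\le2$ on the disc
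\begin{equation}\label{eq:disc}
|\gamma-\gamma_0|\le\frac{\gamma_0}{3(1+\sqrt{\gamma_0})}.
\end{equation}

\emph{Continuation.} Let $G_j$ be independent standard Gumbel variables. By the Gumbel-max identity, $1-m(\gamma)$ is the probability that $\gamma+\sqrt\gamma Z_1+G_1$ exceeds $\sqrt\gamma Z_j+G_j$ for all $j\ge2$. Fix any $\lambda>0$ and put
\[
\kappa\defeq\lambda^2/\gamma,\qquad \varphi_\kappa(x)\defeq\sqrt{\kappa/2\pi}\,e^{-\kappa x^2/2},\qquad Q(t)\defeq\exp(-e^{-\lambda t}).
\]
The distribution function of $(\sqrt\gamma Z_j+G_j)/\lambda$ is $\Psi(z)\defeq\int\varphi_\kappa(z-t)Q(t)\,dt$. Hence
\begin{equation}\label{eq:rep}
1-m(\gamma)=\int_{\mathbb R}\Psi(z)^{B-1}\,\Psi'(z-\lambda/\kappa)\,dz .
\end{equation}
For ${\rm Re}\,\kappa>0$ the function $\Psi$ is entire. On every horizontal strip $\Psi$ is bounded and $\Psi'=\varphi_\kappa*Q'$ decays exponentially, locally uniformly in $\kappa$. So \eqref{eq:rep} continues $m$ to ${\rm Re}\,\gamma>0$, and by uniqueness the continuation does not depend on $\lambda$. Moreover, the real line can be replaced by any smooth contour $v\mapsto z(v)$ with $z(v)-v$ and $z'(v)$ bounded.

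Now let $\gamma$ lie in \eqref{eq:disc}, and choose $\lambda$ so that $\kappa=1+i\xi$ with $\xi$ real. We have $|\sin\arg\gamma|\le1/(3(1+\sqrt{\gamma_0}))$ and $\cos\arg\gamma\ge\sqrt8/3$. Since $|\xi|=|\tan\arg\gamma|$ and $\lambda^2=|\gamma|/\cos\arg\gamma\le\sqrt2\,\gamma_0$, we get
\begin{equation}\label{eq:xi}
|\xi|(1+\lambda)\le2^{1/4}/\sqrt8<1/2 .
\end{equation}
For real $x$ and $\theta$,
\begin{equation}\label{eq:phase}
\varphi_\kappa(x+i\theta/\kappa)=\zeta(\theta)\,\varphi_1(x)\,e^{-i(\xi x^2/2+\theta x)},\qquad \zeta(\theta)\defeq\sqrt\kappa\,e^{\theta^2/(2\kappa)},
\end{equation}
and $|\ln\zeta(\theta)|\le1/4+\theta^2/2$.

\emph{The contour.} Let $\bar Q\defeq1-Q$. The hazard rate $Q'/\bar Q$ equals $\lambda s/(e^s-1)$ with $s=e^{-\lambda t}$. It lies in $(0,\lambda)$ and increases with $t$, so $\bar Q$ is log-concave. For $v\in\mathbb R$, let $\Xi_v$ be a random variable with density $\varphi_1(x)\bar Q(v-x)/p(v)$, where $p(v)\in(0,1)$ is the normalization. Let $b(v)$ be its mean.

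Gaussian integration by parts shows that $b(v)$ is an average of the hazard rate, so $0\le b\le\lambda$. A density proportional to $\varphi_1$ times a log-concave function has variance at most one \cite{BL}. The law of $v-\Xi_v$ is an exponential family with parameter $v$, so $b'=1-{\rm Var}\,\Xi_v\in[0,1]$. We take
\[
z(v)\defeq v+i\theta(v)/\kappa,\qquad\theta(v)\defeq-\xi b(v)/2 .
\]
Then $|\theta|\le1/4$ and $|z'|\le5/4$.

\emph{The bound.} By \eqref{eq:phase}, $1-\Psi(z(v))=p(v)\,\varpi$, where
$\varpi\defeq\zeta(\theta)\,\EE\,e^{-i\xi\,\Xi_v(\Xi_v-b)/2}$.
We have $\EE|\Xi_v(\Xi_v-b)|\le1+\lambda$ and $|\zeta(\theta)-1|\le e^{9/32}-1<1/3$. So \eqref{eq:xi} gives $|\varpi-1|\le\frac13+\frac43\cdot\frac14<1$, and therefore
\[
|\Psi(z(v))|=|1-p(v)+p(v)(1-\varpi)|\le1 .
\]
This removes $B$ from \eqref{eq:rep}. Next, $z(v)-\lambda/\kappa=v-\lambda+i\theta_1/\kappa$ with $\theta_1\defeq\xi(\lambda-b/2)$, and $|\theta_1|\le1/2$. By \eqref{eq:phase} again, $|\Psi'(z(v)-\lambda/\kappa)|\le e^{3/8}(\varphi_1*Q')(v-\lambda)$. Since $\varphi_1*Q'$ is a probability density, $|1-m(\gamma)|\le\frac54e^{3/8}<2$.
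\end{IEEEproof}

The second estimate says that $m$ is close to a step function. Bounds of this type are known \cite{RHV}, and we include a short proof of the form we use.

\begin{lemma}\label{lem:step}
With $u\defeq\gamma/(2\ln B)$, we have $|m(\gamma)-\mathbf 1\{u<1\}|\le2B^{-(1-\sqrt u)^2/4}$.
\end{lemma}
\begin{IEEEproof}
Put $\lambda=\sqrt\gamma$ and $\beta=\sqrt{2\ln B}$, so that the right side is $2e^{-(\lambda-\beta)^2/8}$. Condition on $X=e_1$.

Let $\lambda\ge\beta$ and $\theta=(\lambda+\beta)/2$. Estimate $X$ by the position of the largest $Y_j$. An error costs $2$, and it requires $Y_1\le\theta$ or $\max_{j\ge2}Y_j\ge\theta$. Thus $m\le e^{-(\lambda-\theta)^2/2}+e^{(\beta^2-\theta^2)/2}\le2e^{-(\lambda-\beta)^2/8}$.

Let $\lambda<\beta$. A change of measure and $\EE\,\pi_1(Z)=1/B$ give
\[
1-m\le\mathbb P[Y_1>\beta]+\EE\big[\pi_1(Z)e^{\lambda Z_1-\lambda^2/2}\mathbf 1\{Z_1\le\beta\}\big]\le2e^{-(\beta-\lambda)^2/2}.
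\]
\end{IEEEproof}

\subsection{Potential formulation}
The potential of the underlying ensemble \cite{BDM} is $\Fu\defeq U_{\rm u}-S_{\rm u}$. Here
$U_{\rm u}(E)\defeq\frac1{2R}\log_2\big((\sigma^2+E)e^{-E/(\sigma^2+E)}\big)$, and $S_{\rm u}(E)\defeq H(X|Y)/\ln B$ is evaluated at $\gamma=\gamma(E)$. Differentiation gives
\begin{equation}\label{eq:Fprime}
\Fu'(E)=\frac{E-\Tu(E)}{2\ln(2)R\,(\sigma^2+E)^2}.
\end{equation}

\begin{definition}[Free energy gap and potential threshold]
Let $\Delta\Fu\defeq\inf_{E\notin\mathcal V_0}(\Fu(E)-\Fu(E_0))$, with $\inf\emptyset=\infty$. Let $\Rp\defeq\inf\{R>0:\Delta\Fu\le0\}$.
\end{definition}

By \eqref{eq:Tprime} and Lemma~\ref{lem:step}, $\Tu$ is a contraction when $R$ is very small, so $\Delta\Fu=\infty$ there and $\Rp>0$. The same happens when $R$ is very large. For this reason we define $\Rp$ as the first rate at which the gap closes, which is how we read the definition in \cite{BDM}.

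By \eqref{eq:Fprime}, every global minimizer of $\Fu$ is a fixed point of $\Tu$. Fixed points other than $E_0$ lie outside $\mathcal V_0$. Hence \emph{$E_0$ is the unique global minimizer whenever $\Delta\Fu>0$}.

\begin{lemma}\label{lem:linear}
If $\Rp<\infty$, there is $c=c(B,\snr)>0$ such that $\Delta\Fu\ge c\,(\Rp-R)$ for all $R<\Rp$.
\end{lemma}
\begin{IEEEproof}
Write $T_R$, $F_R$ and $E_0(R)$ to display the rate, and put $R_*=\Rp$. On $(0,R_*)$ the function $E_0(R)$ is nondecreasing. It is also continuous, being the unique minimizer of $F_R$. Its limit $E_*$ as $R\uparrow R_*$ is a fixed point of $T_{R_*}$, so $E_*<1$, and it minimizes $F_{R_*}$. The analytic function $E-T_{R_*}(E)$ is not identically zero. It therefore has a constant sign on some interval $(E_*,E_*+d]$, and by minimality this sign is positive.

Let $R<R_*$. On $[E_*,E_*+d]$ we have $T_R(E)<T_{R_*}(E)\le E$. Every $E\in(E_0(R),E_*)$ equals $E_0(R')$ for some $R'>R$, so $T_R(E)<T_{R'}(E)=E$. Thus $[0,E_*+d]\subset\mathcal V_0$. For $E>E_*+d$, we use \eqref{eq:Fprime} and $F_{R_*}(E)\ge F_{R_*}(E_*)$ to get
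\[
R\big(F_R(E)-F_R(E_0(R))\big)\ge R\big(F_R(E)-F_R(E_*)\big)\ge\int_{E_*}^{E_*+d}\frac{T_{R_*}(t)-T_R(t)}{2\ln(2)(\sigma^2+t)^2}\,dt .
\]
Since $m'<0$, the last integral decreases with $R$ and vanishes at $R_*$ with a nonzero derivative. So it is at least a positive multiple of $R_*-R$.
\end{IEEEproof}

\subsection{Large $B$ analysis and the gap to capacity}
The limit $\Rp\to C$ is discussed in \cite{BDM}. The next lemma makes it quantitative.

\begin{lemma}\label{lem:largeB}
There are $\epsilon_0,\alpha>0$, depending only on $\snr$, with the following property. If $0<\epsilon\le\epsilon_0$, $R=(1-\epsilon)C$ and $B\ge\epsilon^{-\alpha}$, then $E_0\le\epsilon$ and $\Delta\Fu\ge\epsilon/2$.
\end{lemma}
\begin{IEEEproof}
Let $u=u(E)\defeq\gamma(E)/(2\ln B)=1/(2\ln(2)R(\sigma^2+E))$. At $R=C$ we have $u(0)>1>u(1)$, because $\snr>\ln(1+\snr)>\snr/(1+\snr)$. Fix $d\in(0,1/2)$ such that, for all small $\epsilon$, $\sqrt u\ge1+d$ on $[0,d]$ and $\sqrt u\le1-d$ on $[1-d,1]$. Take $\alpha=8/d^2$, so that $B^{-d^2/4}\le\epsilon^2$.

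On $[0,d]$, Lemma~\ref{lem:step} and \eqref{eq:Tprime} give $\Tu\le2\epsilon^2$ and $\Tu'=O(B^{-d^2/4}\ln B)$. For small $\epsilon$, $\Tu$ is thus a contraction of $[0,d]$. Hence $E_0\le\epsilon$ and $[0,d]\subset\mathcal V_0$. Since $\Fu(E_0)\le\Fu(0)$, it remains to prove $\Fu-\Fu(0)\ge\epsilon/2$ on $[d,1]$.

Write $\Fu=F_\infty-\rho$, where $F_\infty\defeq U_{\rm u}-\max(0,1-u)$. Then $\rho=\int_0^u(1-m(2t\ln B))\,dt$ for $u\le1$, and $\rho=\int_u^\infty m(2t\ln B)\,dt$ for $u\ge1$. So $\rho\ge0$ and
\[
\Fu-\Fu(0)\ge F_\infty-F_\infty(0)-\rho .
\]
By Lemma~\ref{lem:step}, $\rho\to0$ uniformly as $B\to\infty$, and $\rho\le2\epsilon^2$ on $[1-d,1]$.

The derivative $F_\infty'=(E-\mathbf 1\{u<1\})|u'|$ is first positive and then negative, and $F_\infty(1)-F_\infty(0)=C/R-1\ge\epsilon$. So $F_\infty-F_\infty(0)$ is at least $\epsilon$ on $[1-d,1]$, and at least $\frac12d^2\min|u'|$ on $[d,1-d]$. The claim follows for small $\epsilon$.
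\end{IEEEproof}

\section{Properties of the coupled system}\label{sec:prop}
\subsection{Regular recursions}
\begin{definition}[Regular system]
Let $\delta>0$. A pair of smooth maps $f,h:[0,1]\to[0,1]$ is \emph{$\delta$-regular} if $f$ is nondecreasing, $h$ is strictly increasing, and $|f^{(k)}|,|h^{(k)}|\le k!/\delta^k$ on $[0,1]$ for all $k\ge1$.
\end{definition}

Any two functions that are real analytic on $[0,1]$ satisfy these derivative bounds for some $\delta$. Following \cite{YJNP}, we attach to $T\defeq f\circ h$ the potential
\[
V(x)\defeq xh(x)-\int_0^xh-\int_0^{h(x)}f,\qquad V'(x)=(x-T(x))\,h'(x).
\]
Every global minimizer of $V$ is a fixed point of $T$, since otherwise a small step from $x$ towards $T(x)$ lowers $V$. Let $\bar x$ be the largest global minimizer, and let
\[
\Delta V\defeq\inf\{V(x)-V(\bar x):x>\bar x,\ T(x)=x\}.
\]

From now on a \emph{profile} is a sequence $x\in[0,1]^{\mathbb Z}$. Functions and inequalities apply componentwise, and $x_\pm$ are the limits at $\pm\infty$ when they exist. Let $(a_k)$ be any probability vector supported in $\{-w:w\}$, with total variation $\eta$. Set
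\[
(Ax)_r\defeq\sum_ka_kx_{r-k},\qquad(A^{\sf T}x)_r\defeq\sum_ka_kx_{r+k},\qquad\cT x\defeq Af(A^{\sf T}h(x)).
\]
The map $\cT$ preserves order and commutes with shifts.

\begin{definition}[Subsolutions and fronts]
A profile $x$ is a \emph{subsolution} if $x\le\cT x$. It is a \emph{front} if it is nondecreasing and $x=\cT x$.
\end{definition}

The limits $x_\pm$ of a front are fixed points of $T$.

\begin{lemma}\label{lem:embed}
For SS codes there is a $\delta$-regular system with $T=\Tu$ and $V=\chi\Fu+{\rm const}$, where
\begin{equation}\label{eq:delta}
\delta^{-1}\defeq6(1+\snr)\Big(1+\sqrt{\snr\log_2(B)/R}\Big),\qquad\chi\defeq2\ln(2)R\,\sigma^2(1+\sigma^2).
\end{equation}
Every fixed point of $\Tc$, extended by zero to $\mathbb Z$, is a subsolution of this system.
\end{lemma}
\begin{IEEEproof}
Let $h(E)\defeq(1+\sigma^2)E/(\sigma^2+E)$, $\tilde\gamma(y)\defeq\gamma(0)(1-y/(1+\sigma^2))$ and $f\defeq m\circ\tilde\gamma$. The map $\tilde\gamma$ is affine and $\tilde\gamma(h(E))=\gamma(E)$. So $T=\Tu$, and the right side of \eqref{eq:Tc} is $(\cT\bE)_r$. At all other positions $E_r=0\le(\cT\bE)_r$. By \eqref{eq:Fprime}, $V'=\chi\Fu'$.

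Next, $|h^{(k)}|\le k!\,(1+\sigma^2)\sigma^{-2k}\le k!\,(1+\snr)^k$. The bound on $f^{(k)}$ follows from Lemma~\ref{lem:analytic}, because $|\tilde\gamma'|/\tilde\gamma\le\snr$ and $\tilde\gamma\le\gamma(0)=\snr\log_2(B)/R$.
\end{IEEEproof}

\subsection{From a blocked profile to a front}
A pinned profile is not smooth at the boundary of the chain. The following lemma removes the boundary at no cost.

\begin{lemma}\label{lem:front}
Let $x$ be a subsolution with $x_r=0$ for $r\le0$ and $\sup_rx_r>\bar x$. Then there is a front $u$ with $u_-=\bar x<u_+$.
\end{lemma}
\begin{IEEEproof}
Let $u^0_r\defeq\max(\bar x,\sup_{j\le r}x_j)$. This is the supremum of the constant $\bar x$ and of shifts of $x$, so it is a subsolution. The iterates $u^t\defeq\cT^tu^0$ are therefore nondecreasing in $t$ as well as in $r$, and $u^t_r=\bar x$ for $r\le-2wt$. They converge pointwise to a front $u$ with $u_+>\bar x$ and $u_-\ge\bar x$. We must exclude $u_->\bar x$.

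For profiles $v\ge\bar x$ that equal $\bar x$ near $-\infty$, put $y=A^{\sf T}h(v)$ and define the finite sum
\[
\cW(v)\defeq\sum_{r\le0}\Big(v_rh(v_r)-\int_0^{v_r}h-\int_0^{y_r}f-V(\bar x)\Big).
\]
Its partial derivative in $v_r$ is $h'(v_r)\big(v_r\mathbf 1\{r\le0\}-\sum_{c\le0}a_{r-c}f(y_c)\big)$. This equals $h'(v_r)(v-\cT v)_r$ for $r\le-w$, vanishes for $r>w$, and is at most $h'(v_r)$ in between. On the segment from $u^t$ to $u^{t+1}$ we have $v\le u^{t+1}=\cT u^t\le\cT v$. Hence
\[
\cW(u^{t+1})-\cW(u^t)\le\sum_{-w<r\le w}\big(h(u^{t+1}_r)-h(u^t_r)\big),
\]
and $\cW(u^t)\le\cW(u^0)+2w$ for all $t$.

For a lower bound, let $I_r\defeq\int_{h(\bar x)}^{h(v_r)}f\in[0,1]$. A primitive of $f$ is convex, so Jensen's inequality gives
\[
\sum_{r\le0}\int_{h(\bar x)}^{y_r}f\le\sum_{r\le0}\sum_ka_kI_{r+k}\le w+\sum_{r\le0}I_r .
\]
Thus $\cW(v)\ge\sum_{r\le0}(V(v_r)-V(\bar x))-w$. The terms of this sum are nonnegative, so Fatou's lemma yields $\sum_{r\le0}(V(u_r)-V(\bar x))\le\cW(u^0)+3w<\infty$. Hence $u_-$ is a global minimizer of $V$. As $\bar x$ is the largest one, $u_-=\bar x$.
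\end{IEEEproof}

\subsection{Smoothness of fronts}
Let $(\nabla x)_r\defeq x_{r+1}-x_r$. For a nondecreasing profile $x$ and $\tau\ge0$, define
\[
\sN_x(\tau)\defeq\sum_{n\ge1}\frac{\tau^n}{n!}\|\nabla^nx\|_\infty,\qquad
\sL_x(\tau)\defeq\sum_{n\ge0}\frac{\tau^n}{n!}\|\nabla^{n+1}x\|_1 .
\]
Both series converge for all $\tau$, because the norms in them are at most $2^n$. Also $\sN_x(0)=0$ and $\sL_x(0)\le1$.

\begin{lemma}\label{lem:compose}
Let $\phi$ be $f$ or $h$. If $\sN_x(\tau)\le\delta/2$, then $\sN_{\phi(x)}(\tau)\le1$ and $\sL_{\phi(x)}(\tau)\le4\sL_x(\tau)/\delta$.
\end{lemma}
\begin{IEEEproof}
For $t\in[0,1]^n$, let $x(t)\defeq\prod_{i=1}^n(1+t_i\nabla)\,x$. Each factor is a convex combination of the identity and a shift. So $x(t)$ is a profile. Moreover, for $S\subset\{1:n\}$, the mixed derivative $\partial_Sx(t)$ in the variables $(t_i)_{i\in S}$ is a convex combination of shifts of $\nabla^{|S|}x$.

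At a vertex of the cube, $x(t)_r=x_{r+t_1+\dots+t_n}$. Integrating $\partial_{t_1}\cdots\partial_{t_n}\phi(x(t))$ over the cube therefore gives
\[
\nabla^n\phi(x)=\int_{[0,1]^n}\sum_{\Pi}\phi^{(|\Pi|)}(x(t))\prod_{S\in\Pi}\partial_Sx(t)\,dt,
\]
where $\Pi$ runs over the set partitions of $\{1:n\}$. Hence
\[
\|\nabla^n\phi(x)\|_\infty\le\sum_\Pi|\Pi|!\;\delta^{-|\Pi|}\prod_{S\in\Pi}\|\nabla^{|S|}x\|_\infty .
\]
The same bound holds for $\|\nabla^n\phi(x)\|_1$ if the block containing $n$ is measured in $\ell^1$. By Fa\`a di Bruno's formula for exponential generating functions, these bounds sum to
\[
\sN_{\phi(x)}\le\sum_{k\ge1}(\sN_x/\delta)^k\le1,\qquad
\sL_{\phi(x)}\le\frac{\sL_x}\delta\sum_{k\ge0}(k+1)(\sN_x/\delta)^k\le\frac{4\sL_x}\delta .
\]
\end{IEEEproof}

\begin{lemma}\label{lem:smooth}
Let $x$ be a front and $y\defeq A^{\sf T}h(x)$. For $0\le\tau\le\delta/(3\eta)$,
\[
\sN_x(\tau)\le\delta/2,\qquad\sN_y(\tau)\le\delta/2,\qquad\sL_x(\tau)+\sL_y(\tau)\le8 .
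\]
\end{lemma}
\begin{IEEEproof}
The operators $\nabla A$ and $\nabla A^{\sf T}$ are convolutions whose kernels have $\ell^1$ norm $\eta$ and sum zero. Since $x=Af(y)$ and $y=A^{\sf T}h(x)$, and since $f$ and $h$ stay within $1/2$ of the constant $1/2$,
\begin{equation}\label{eq:lip}
\|\nabla x\|_\infty\le\eta/2,\qquad\|\nabla y\|_\infty\le\eta/2 .
\end{equation}
Differentiate the two series in $\tau$ and use $\nabla^{n+1}x=(\nabla A)\nabla^nf(y)$. This gives
\[
\sN_x'\le\eta/2+\eta\,\sN_{f(y)},\qquad\sL_x'\le\eta\,\sL_{f(y)} .
\]
The same inequalities hold with $(y,h(x))$ in place of $(x,f(y))$.

As long as $\sN_x$ and $\sN_y$ are at most $\delta/2$, Lemma~\ref{lem:compose} shows that their derivatives are at most $3\eta/2$. So neither reaches $\delta/2$ before $\tau=\delta/(3\eta)$. On this range $(\sL_x+\sL_y)'\le(4\eta/\delta)(\sL_x+\sL_y)$, which gives $\sL_x+\sL_y\le2e^{4/3}<8$.
\end{IEEEproof}

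The weights themselves need not be smooth. Each averaging absorbs one finite difference, and the fixed point equation lets us repeat this indefinitely.

\section{Proof of exponential threshold saturation}\label{sec:proof}
\subsection{The potential change as a quadrature error}
Fix $n\ge1$. For a sequence $x$, let $P_r$ be the polynomial of degree at most $2n$ with $P_r(j)=x_{r+j}$ for $|j|\le n$. The central difference of order $2n$ is $(Dx)_r\defeq P_r'(0)$. With $\omega(t)\defeq t\prod_{j=1}^n(t^2-j^2)$, Lagrange's formula reads
\[
(Dx)_r=\sum_{0<|j|\le n}\beta_j\,x_{r+j},\qquad\beta_j\defeq-\frac{\omega'(0)}{j\,\omega'(j)}=-\beta_{-j}.
\]
The choice $x_r=r$ shows that $\sum_{j=1}^n2j\beta_j=1$. For bounded monotone sequences $u$ and $v$ we have the exact summation by parts
\begin{equation}\label{eq:parts}
\sum_r\big(v_r(Du)_r+u_r(Dv)_r\big)=u_+v_+-u_-v_- .
\end{equation}
Indeed, for $j\ge1$ the coefficient of $\beta_j$ on the left is $\sum_r(z_r-z_{r-j})$ with $z_r=v_ru_{r+j}+u_rv_{r+j}$. This telescopes to $2j(u_+v_+-u_-v_-)$.

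For a nondecreasing profile $x$ and $\phi\in\{f,h\}$, define the quadrature error
\[
\cE_n(\phi,x)\defeq\sum_r\phi(x_r)(Dx)_r-\int_{x_-}^{x_+}\phi .
\]

\begin{lemma}\label{lem:identity}
Let $x$ be a front and $y\defeq A^{\sf T}h(x)$. For every $n\ge1$,
\[
V(x_+)-V(x_-)=\cE_n(h,x)+\cE_n(f,y).
\]
\end{lemma}
\begin{IEEEproof}
Put $p=f(y)$ and $q=h(x)$, so that $x=Ap$ and $y=A^{\sf T}q$. By \eqref{eq:parts},
\[
\sum_r\big(q_r(Dx)_r+p_r(Dy)_r\big)=\sum_ka_k\sum_r\big(q_{r+k}(Dp)_r+p_r(Dq)_{r+k}\big)=p_+q_+-p_-q_- .
\]
Now use $p_\pm=x_\pm$, $q_\pm=y_\pm=h(x_\pm)$ and the definition of $V$.
\end{IEEEproof}

\subsection{Evaluation of the quadrature error}
\begin{lemma}\label{lem:quad}
Let $x$ be a nondecreasing profile and $\phi\in\{f,h\}$. Then $|\cE_1(\phi,x)|\le\frac12\|\nabla x\|_\infty$. If $\sN_x(3n)\le\delta/2$, then
\[
|\cE_n(\phi,x)|\le\tfrac34\,3^{-n}\,\sL_x(3n).
\]
\end{lemma}
\begin{IEEEproof}
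For $n=1$, the sum in $\cE_1$ is the trapezoidal rule with nodes $x_r$. As $\phi$ is monotone, its error is at most $\frac12\sum_r(\nabla x)_r(\nabla\phi(x))_r\le\frac12\|\nabla x\|_\infty$.

For the second claim, let $\Phi$ be a primitive of $\phi$. By \eqref{eq:parts} with $u=\Phi(x)$ and $v=1$,
\[
\cE_n(\phi,x)=-\sum_r\varepsilon_r,\qquad\varepsilon_r\defeq(D\Phi(x))_r-\phi(x_r)(Dx)_r .
\]
Order the nodes as $(t_0,t_1,t_2,t_3,\dots)=(0,1,-1,2,\dots)$. Newton's interpolation formula is
\[
P_r(t)=x_r+\sum_{k=1}^{2n}\frac{(\nabla^kx)_{r-\lfloor k/2\rfloor}}{k!}\prod_{i<k}(t-t_i).
\]
For complex $t$ with $|t|\le2n$, it follows that
\[
|P_r(t)-x_r|\le\nu_r\defeq\sum_{k=1}^{2n}\frac{(3n)^k}{k!}\big|(\nabla^kx)_{r-\lfloor k/2\rfloor}\big| .
\]
Note that $\nu_r\le\sN_x(3n)\le\delta/2$ and $\sum_r\nu_r\le3n\,\sL_x(3n)$. By regularity, the function
\[
\psi(t)\defeq\sum_{k\ge1}\frac{\phi^{(k)}(x_r)}{(k+1)!}\,(P_r(t)-x_r)^{k+1}
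\]
is holomorphic near the disc $|t|\le2n$ and satisfies $|\psi|\le\nu_r/2$ on it. It vanishes to second order at $0$. At the nodes, Taylor's theorem gives $\psi(j)=\Phi(x_{r+j})-\Phi(x_r)-\phi(x_r)(x_{r+j}-x_r)$. By the residue theorem,
\[
\varepsilon_r=\sum_{0<|j|\le n}\beta_j\psi(j)=-\frac{\omega'(0)}{2\pi i}\oint_{|t|=2n}\frac{\psi(t)}{t\,\omega(t)}\,dt .
\]
Therefore
\[
|\varepsilon_r|\le\frac{\nu_r}{4n}\prod_{j=1}^n\frac{j^2}{4n^2-j^2}\le\frac{\nu_r}{4n}\,3^{-n},
\]
and we conclude by summing over $r$.
\end{IEEEproof}

\subsection{Main results}
\begin{theorem}\label{th:general}
Consider a $\delta$-regular system and weights of total variation $\eta$. Every front $x$ satisfies
\begin{equation}\label{eq:frontbound}
|V(x_+)-V(x_-)|\le\min\big\{18\,e^{-\delta/(9\eta)},\ \eta/2\big\}.
\end{equation}
If $\Delta V$ exceeds the right side, then every subsolution that vanishes for $r\le0$ is bounded above by $\bar x$.
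\end{theorem}
\begin{IEEEproof}
Lemmas~\ref{lem:identity} and~\ref{lem:quad} with $n=1$, together with \eqref{eq:lip}, give the bound $\eta/2$. If $\delta<9\eta$, this is the smaller of the two terms, because $\eta\le2$. Otherwise take $n=\lfloor\delta/(9\eta)\rfloor\ge1$. Lemma~\ref{lem:smooth} applies with $\tau=3n$, so Lemmas~\ref{lem:identity} and~\ref{lem:quad} give
\[
|V(x_+)-V(x_-)|\le6\cdot3^{-n}\le18\,e^{-\delta/(9\eta)}.
\]

Suppose that a subsolution as in the statement exceeds $\bar x$ somewhere. Lemma~\ref{lem:front} then provides a front $u$ with $V(u_+)-V(u_-)\ge\Delta V$, which contradicts \eqref{eq:frontbound}.
\end{IEEEproof}

The coupled recursion of \cite{YJNP} has $w$ equal weights, so $\eta=2/w$. After both intervals are rescaled to $[0,1]$, its fixed point extended by zero is a subsolution. For analytic update functions, Theorem~\ref{th:general} thus gives saturation as soon as $w>18\,\delta^{-1}\ln(18/\Delta V)$. This is the scaling suggested in \cite{YJNP}. It applies in particular to LDPC ensembles on the erasure channel, whose update functions are polynomials.

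\begin{theorem}\label{th:main}
Consider a spatially coupled SS ensemble on the AWGN channel with $R<\Rp$, or more generally with $\Delta\Fu>0$. Let $\chi=2\ln(2)R\,\sigma^2(1+\sigma^2)$ and
\[
\Lambda\defeq54\,(1+2g_*)(1+\snr)\Big(1+\sqrt{\snr\log_2(B)/R}\Big).
\]
Suppose that
\begin{equation}\label{eq:window}
w>\min\Big\{\Lambda\,\ln\frac{18}{\chi\,\Delta\Fu},\ \ \frac{1+2g_*}{2\chi\,\Delta\Fu}\Big\},
\end{equation}
a condition that is void if $\Delta\Fu=\infty$. Then, for all $\Gamma>8w$, every fixed point $\bE^*$ of the coupled SE satisfies $\bE^*\prec\bE_0$.
\end{theorem}
\begin{IEEEproof}
Use the system of Lemma~\ref{lem:embed}. Since $\Delta\Fu>0$, we have $\bar x=E_0$. Fixed points above $E_0$ lie outside $\mathcal V_0$, so $\Delta V\ge\chi\Delta\Fu$. By \eqref{eq:eta} and \eqref{eq:delta}, $\delta/(9\eta)\ge w/\Lambda$ and $\eta/2\le(1+2g_*)/(2w)$. So \eqref{eq:window} implies that $\Delta V$ exceeds the right side of \eqref{eq:frontbound}. Theorem~\ref{th:general} gives $E^*_r\le E_0$ for all $r$. The inequality is strict at the pinned positions.
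\end{IEEEproof}

The second term of \eqref{eq:window} is the condition $w>K/\Delta\Fu$ of \cite{BDM}, with an explicit $K$ that does not depend on $B$. The first term is the improvement. We have not optimized $\Lambda$, so this term is the smaller one only when the gap is small.

\begin{corollary}\label{cor:threshold}
Fix $B$, $\snr$ and $g_*$, with $\Rp<\infty$. There is a constant $K$ such that, for all $w\ge1$,
\[
R_{\rm c}(w)\ge\Rp-Ke^{-w/K}.
\]
\end{corollary}
\begin{IEEEproof}
There is $R_1>0$ such that $\Delta\Fu=\infty$ for $R\le R_1$, and every window works at these rates. On $[R_1,\Rp]$ the quantities $\Lambda$ and $1/\chi$ are bounded. By Lemma~\ref{lem:linear}, condition \eqref{eq:window} then holds whenever $\Rp-R>Ke^{-w/K}$, for a suitable $K$.
\end{IEEEproof}

\begin{corollary}\label{cor:capacity}
Fix $\snr$ and $g_*$. There are constants $\alpha$ and $K$ such that, for all small $\epsilon>0$, the ensemble with
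\[
R=(1-\epsilon)C,\qquad B=\lceil\epsilon^{-\alpha}\rceil,\qquad w=\lceil K\ln^{3/2}(1/\epsilon)\rceil,\qquad\Gamma=\lceil8w/\epsilon\rceil
\]
has $R_{\rm eff}\ge(1-2\epsilon)C$, and every fixed point of its SE satisfies $\max_rE_r^*\le\epsilon$.
\end{corollary}
\begin{IEEEproof}
Lemma~\ref{lem:largeB} gives $E_0\le\epsilon$ and $\Delta\Fu\ge\epsilon/2$. Moreover $\Lambda=O(\sqrt{\ln(1/\epsilon)})$, and $\chi$ is bounded away from zero. Apply Theorem~\ref{th:main}.
\end{IEEEproof}

\section{Sharpness of the bounds}\label{sec:sharp}
\subsection{Dependence on the section size}
When $B$ is very large compared with $w$, a window of order $1/\Delta\Fu$ is necessary. The argument is a finite-$B$ converse to the threshold computation of \cite{HRV}.

\begin{proposition}\label{prop:B}
Fix $\snr$ and let $g_w=1$ on $[-1,1]$. Put $W=2w+1$, $\epsilon=[6W(1+\sigma^2)^2\ln(1+\snr)]^{-1}$ and $R=(1-\epsilon)C$. Let $\Gamma>12w$ and $\ln B\ge16\,\epsilon^{-2}\ln(2/\epsilon)$. For $w$ large, $\Delta\Fu\ge\epsilon/2$ and $E_0\le\epsilon$, but $\Tc^{(\infty)}(\mathbf 1)$ has a component that is at least $1-\epsilon$.
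\end{proposition}
\begin{IEEEproof}
The first two claims follow from Lemma~\ref{lem:largeB}. Let $p$ equal $1-\epsilon$ on $I\defeq\{4w+1:\Gamma-4w\}$ and $0$ elsewhere. The profile $x\defeq Ap$ vanishes at the pinned positions and has maximum $1-\epsilon$.

Each $c\in I$ is an endpoint of an interval of $W$ integers contained in $I$. So the values $x_{c-w},\dots,x_{c+w}$, read in one of the two directions, are at least $(1-\epsilon)j/W$ for $j=1,\dots,W$. Comparison with the integral gives
\[
\frac1W\sum_{j=1}^W\frac1{\sigma^2+j/W}\le\ln(1+\snr)-\frac1{2W(1+\sigma^2)^2}=(1-3\epsilon)\ln(1+\snr).
\]
Hence $\gamma_c\defeq\sum_ka_k\gamma(x_{c+k})$ satisfies $\gamma_c/(2\ln B)\le(1-3\epsilon)/(1-\epsilon)^2\le1-\epsilon$. By Lemma~\ref{lem:step}, $m(\gamma_c)\ge1-2B^{-\epsilon^2/16}\ge p_c$. Thus $\Tc(x)\ge x$, and SE started from $\mathbf 1$ stays above $x$.
\end{IEEEproof}

For the smallest admissible $B$, the failing window is of order $\sqrt{\ln B/\ln\ln B}$, while $\ln(1/\Delta\Fu)\le O(\ln\ln B)$. So the factor $\sqrt{\ln B}$ in $\Lambda$ cannot be replaced by $(\ln B)^\vartheta$ for any $\vartheta<1/2$.

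\subsection{Dependence on the gap}
The exponential rate in Theorem~\ref{th:general} is optimal among regular systems, up to the constant in the exponent, when $\eta$ is of order $1/w$.

\begin{proposition}\label{prop:gap}
There are absolute constants $\delta,K>0$ with the following property. For all $w\ge1$ and all weights supported in $\{-w:w\}$, some $\delta$-regular system with $\bar x=0$ and $\Delta V\ge e^{-Kw}$ has a nonzero finitely supported subsolution.
\end{proposition}
\begin{IEEEproof}
Let $h(x)=x$ and $b(y)=y^2(1-y)^2$. Let $\psi$ be entire and real on $\mathbb R$, with $|\psi|\le1/50$ on the set $\mathcal D$ of complex points within distance $1$ of $[0,1]$. Put $f_\psi(y)\defeq3y^2-2y^3+b(y)\psi(y)$. By Cauchy's estimates, $f_\psi$ increases from $0$ to $1$ and $(f_\psi,h)$ is $\delta$-regular for an absolute $\delta$. Moreover,
\[
V_\psi(x)=\tfrac12b(x)-\int_0^xb\psi,\qquad f_\psi(y)-y=y(1-y)\big(2y-1+y(1-y)\psi(y)\big).
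\]
All fixed points other than $0$ and $1$ therefore lie in $[1/3,2/3]$, where $b\ge4/81$ and $V_\psi\ge1/50$.

First let $\psi$ be a constant $s\in(0,1/100]$, to be chosen below. Then $V_s(1)=-s/30$ and $V_s\ge V_s(1)+b/2$. Among the profiles supported in $\{1:\Gamma\}$, let $x$ minimize
\[
\cW(x)\defeq\sum_r\Big(\tfrac12x_r^2-\int_0^{y_r}f_s\Big),\qquad y=A^{\sf T}x .
\]
The gradient of $\cW$ is $x-\cT x$, so $x$ is a subsolution. The indicator of $\{1:\Gamma\}$ shows that $\cW(x)\le\Gamma V_s(1)+2w$. We take $\Gamma$ so large that this is negative, and then $x\ne0$. On the other hand, $\|y\|_2\le\|x\|_2$ gives
\[
\cW(x)\ge\sum_{r=1-w}^{\Gamma+w}V_s(y_r)\ge(\Gamma+2w)V_s(1)+\tfrac12\sum_rb(y_r).
\]
So $\sum_rb(y_r)\le6w$, and at most $122w$ of the values $y_r$ lie in $[1/3,2/3]$. With $\ell\defeq1/(750w)$, some interval $(y_*-\ell,y_*+\ell)\subset[1/3,2/3]$ contains none of them.

We now lower $f_s$ inside this interval, where the profile does not see it. Let ${\rm sinc}\,t=\sin(t)/t$, let $\Omega\ge1$, and put
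\[
\phi(y)\defeq\big((y-y_*)^2-\ell^2\big)\,{\rm sinc}^4\big(\Omega(y-y_*)/\ell\big).
\]
Then $\phi(y_r)\ge0$ for all $r$, and $|\phi|\le5e^{4\Omega/\ell}$ on $\mathcal D$. Also
\[
\int_0^1b\phi\le\frac{\ell^3}{16\,\Omega^3}\int_{\mathbb R}t^2\,{\rm sinc}^4t\,dt-\frac{4\ell^3}{81\,\Omega}\int_{-1}^1{\rm sinc}^4t\,dt\le-c\,\ell^3
\]
for suitable absolute constants $\Omega$ and $c\in(0,1]$.

Set $\mu\defeq e^{-4\Omega/\ell}/500$ and $s\defeq c\mu\ell^3$. These numbers depend only on $w$, so $s$ can be fixed before $x$. For $\psi=s+\mu\phi$ we have $f_\psi(y_r)\ge f_s(y_r)$ for all $r$, so $x$ remains a subsolution. But now $V_\psi(1)\ge s-s/30>0=V_\psi(0)$. Hence $\bar x=0$ and $\Delta V\ge s/2\ge e^{-Kw}$.
\end{IEEEproof}

The system in Proposition~\ref{prop:gap} depends on $w$. We have not proved a matching lower bound on $\Rp-R_{\rm c}(w)$ for an SS ensemble with fixed $B$ and $\snr$, and we leave this question open.

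\begin{thebibliography}{99}
\bibitem{JB} A.~Joseph and A.~R. Barron, ``Fast sparse superposition codes have near exponential error probability for $R<\mathcal C$,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{RGV} C.~Rush, A.~Greig, and R.~Venkataramanan, ``Capacity-achieving sparse superposition codes via approximate message passing decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{BSK} J.~Barbier, C.~Sch\"ulke, and F.~Krzakala, ``Approximate message-passing with spatially coupled structured operators, with applications to compressed sensing and sparse superposition codes,'' \emph{J. Stat. Mech.}, 2015.
\bibitem{BK} J.~Barbier and F.~Krzakala, ``Approximate message-passing decoder and capacity achieving sparse superposition codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{BDM} J.~Barbier, M.~Dia, and N.~Macris, ``Proof of threshold saturation for spatially coupled sparse superposition codes,'' arXiv:1603.01817, 2016.
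\bibitem{BDM2} J.~Barbier, M.~Dia, and N.~Macris, ``Universal sparse superposition codes with spatial coupling and GAMP decoding,'' arXiv:1707.04203, 2017.
\bibitem{HRV} K.~Hsieh, C.~Rush, and R.~Venkataramanan, ``Spatially coupled sparse regression codes: Design and state evolution analysis,'' arXiv:1801.01796, 2018.
\bibitem{RHV} C.~Rush, K.~Hsieh, and R.~Venkataramanan, ``Capacity-achieving spatially coupled sparse superposition codes with AMP decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021; arXiv:2002.07844.
\bibitem{LXH} Y.~Liu, Y.~Xu, and T.~Hou, ``The error probability of spatially coupled sparse regression codes over memoryless channels,'' arXiv:2409.05745, 2024.
\bibitem{KRU} S.~Kudekar, T.~Richardson, and R.~Urbanke, ``Threshold saturation via spatial coupling: Why convolutional LDPC ensembles perform so well over the BEC,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
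\bibitem{HMU} S.~H. Hassani, N.~Macris, and R.~Urbanke, ``Chains of mean field models,'' \emph{J. Stat. Mech.}, 2012; arXiv:1105.0807.
\bibitem{YJNP} A.~Yedla, Y.-Y. Jian, P.~S. Nguyen, and H.~D. Pfister, ``A simple proof of Maxwell saturation for coupled scalar recursions,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1309.7910.
\bibitem{DJM} D.~L. Donoho, A.~Javanmard, and A.~Montanari, ``Information-theoretically optimal compressed sensing via spatial coupling and approximate message passing,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{KRUwave} S.~Kudekar, T.~Richardson, and R.~Urbanke, ``Wave-like solutions of general one-dimensional spatially coupled systems,'' arXiv:1208.5273, 2012.
\bibitem{Kasai} K.~Kasai, ``Threshold saturation from a bounded region in multidimensional spatially coupled codes over the BEC,'' arXiv:2609.24568, 2026.
\bibitem{FS} B.~Fiedler and J.~Scheurle, ``Discretization of homoclinic orbits, rapid forcing and `invisible' chaos,'' \emph{Mem. Amer. Math. Soc.}, vol.~119, 1996.
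\bibitem{GSV} D.~Guo, S.~Shamai, and S.~Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.
\bibitem{PP} M.~Payar\'o and D.~P. Palomar, ``Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{GWSV} D.~Guo, Y.~Wu, S.~Shamai, and S.~Verd\'u, ``Estimation in Gaussian noise: Properties of the minimum mean-square error,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011; arXiv:1004.3332.
\bibitem{BL} H.~J. Brascamp and E.~H. Lieb, ``On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation,'' \emph{J. Funct. Anal.}, vol.~22, 1976.
\end{thebibliography}
\end{document}
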